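\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}

\begin{document}
\title{A subpolynomial bound on the degree of Haken covers of Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a hyperbolic 3-manifold with one cusp. We show that every hyperbolic Dehn filling $M(s)$ has a Haken cover of degree at most $C|s|^{\epsilon}$, where $\epsilon>0$ is arbitrary and $C$ depends only on $M$ and $\epsilon$. The fundamental group of this cover maps onto a free group of rank two. The existence of such a cover, with no estimate of its degree, is a theorem of Agol.

\textbf{Subject class:} 57K32, 57M10, 20F67
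\end{abstract}

\section{Introduction}

Let $M$ be a compact orientable 3-manifold whose boundary is a torus and whose interior is hyperbolic of finite volume. Fix a norm $|\cdot|$ on $P=\pi_1(\partial M)\cong\Z^2$. For a slope $s$, that is, a primitive element of $P$ up to sign, let $M(s)$ be the Dehn filling along $s$. When $M(s)$ is hyperbolic, we define $d(s)$ to be the least degree of a cover of $M(s)$ whose fundamental group maps onto the free group $F_2$. Such a cover has positive first Betti number, so it contains an embedded essential surface and is Haken.

Immersed essential surfaces in $M$ have long been studied as a source of closed essential surfaces in the manifolds $M(s)$. Hass, Rubinstein and Wang \cite{HRW} and Li, Qiu and Wang \cite{LQW} bounded the number of their boundary slopes in terms of the genus, and Baker and Cooper \cite{BC} showed that every slope occurs. Behind this work lies Waldhausen's question of whether some finite cover contains an embedded essential surface. Haken covers were constructed for various families of slopes, see \cite{CL, CW, DT}. Then Agol \cite{Ag}, building on Kahn--Markovic \cite{KM} and Wise \cite{Wi}, proved that $d(s)$ is always finite.

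Agol's proof gives no estimate, and we know of no upper bound for $d(s)$ in the literature. (For fibered covers there is a lower bound in \cite{KS}.) In this paper we prove that $d(s)$ grows more slowly than any power of the slope.

\begin{thm}\label{Tmain}
For every $\epsilon>0$ there is a constant $C=C(M,\epsilon)$ such that
$$d(s)\le C|s|^{\epsilon}$$
whenever $M(s)$ is hyperbolic.
\end{thm}

The reason is that $d(s)$ is controlled by the $p$-adic distance from $s$ to a finite set of slopes, for every large prime $p$ at once. Let $\Delta(u,v)$ be the absolute value of the intersection number of $u,v\in P$, and let $[n]_p$ be the largest power of $p$ dividing $n$.

\begin{thm}\label{Tpadic}
There is a finite set $\mathcal M$ of slopes with the following property. For every sufficiently large prime $p$ there is a constant $C_p$ such that
$$d(s)\le C_p\max_{\mu\in\mathcal M}\,[\Delta(s,\mu)]_p$$
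for all $s\notin\mathcal M$ with $M(s)$ hyperbolic.
\end{thm}

Both theorems come from a construction of covers with prescribed boundary. Each boundary torus of a finite cover $Y\to M$ determines a finite index subgroup of $P$, which we call its \emph{lattice}. If every lattice contains $s$, then $Y$ extends to a cover of $M(s)$ of the same degree. We call a connected cover $Y$ \emph{large} if there is an epimorphism $\pi_1(Y)\to F_2$ that is trivial on every boundary torus. This epimorphism extends over any filling of $Y$. Finally, $M(k\mu)$ denotes the orbifold obtained from $M(\mu)$ by giving the core of the filling order $k$.

\begin{thm}\label{Tcover}
Let $\mu$ be a slope and $k\ge2$, and suppose $M(k\mu)$ is hyperbolic. There are constants $C$ and $n_0$ such that the following holds. If $\Lambda\subset P$ has finite index at least $n_0$ and $\Lambda\cap\Z\mu=\Z k\mu$, then $M$ has a large cover of degree at most $C[P:\Lambda]$ in which every boundary torus has lattice $\Lambda$.
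\end{thm}

\noindent
{\bf Remark.}
(1). The function $d(s)$ can be unbounded, although the volumes of the $M(s)$ are bounded. Let $M$ be a knot exterior in $S^3$ with meridian $\mu$ and longitude $\lambda$, and let $s=\mu+n\lambda$ with $n=\mathrm{lcm}(1,\dots,j)$. An action of $\pi_1(M(s))$ on at most $j$ points kills $\lambda^n$, hence $\mu$, hence everything. So $d(s)>j$, and $j\sim\log n$ by the prime number theorem. We do not close the gap between this logarithmic lower bound and Theorem~\ref{Tmain}.

(2). Theorem~\ref{Tmain} fails for Seifert fiber spaces. The $1/n$ surgery on the right-handed trefoil is a homology sphere that fibers over $S^2(2,3,6n-1)$. When $6n-1$ is prime, it has no nontrivial connected cover of degree less than $6n-1$.

(3). Theorem~\ref{Tcover} is an analogue of the theorem of Edmonds, Ewing and Kulkarni \cite{EEK} on torsion-free subgroups of Fuchsian groups. We build covers by cutting and regluing, as in Higman's method of coset diagrams, see \cite{Ev}. The clasps of section~\ref{Sguard} are a form of the tubing construction in \cite{FF, CL}, and the reservoirs are modelled on the absorbing method in combinatorics \cite{RRS}.

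\section{Some known facts}

We collect here the results on hyperbolic groups that the proof uses. Propositions~\ref{Pspecial} and \ref{Pfill} are quoted, and Proposition~\ref{Puniform} is a direct consequence of \cite{CF, EG, GM2}.

\begin{prop}\label{Pspecial}
Cocompact Kleinian groups are virtually special, and so are hyperbolic groups that act properly and cocompactly on CAT(0) cube complexes \cite{Ag}. Let $G$ be a virtually special hyperbolic group.
\begin{enumerate}
\item $G$ is virtually torsion-free, and every finite product of quasiconvex subgroups is closed in the profinite topology \cite{HW, Mi}.
\item If $g\in G$ has infinite order, then some finite index subgroup has a homomorphism to $\Z$ that is nonzero on a power of $g$ \cite{HW}.
\item If $G$ is non-elementary, then some finite index subgroup maps onto $F_2$ \cite{Wi, AM}.
\end{enumerate}
\end{prop}

A finite family $\mathcal D$ of subgroups of $G$ is \emph{almost malnormal} if $D_1\cap gD_2g^{-1}$ is finite for $D_1,D_2\in\mathcal D$, unless $D_1=D_2$ and $g\in D_1$. The peripheral family of a relatively hyperbolic group is almost malnormal. Conversely, a hyperbolic group is hyperbolic relative to any almost malnormal family of quasiconvex subgroups \cite{Bw}.

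A \emph{filling} of $(G,\mathcal D)$ is the quotient $\bar G$ of $G$ by the normal closure of a family of subgroups $N_D\lhd D$. The \emph{height} of a subgroup $H$ is the largest number of distinct cosets $g_iH$ for which $\bigcap g_iHg_i^{-1}$ is infinite. A quasiconvex subgroup has finite height, and the height is zero exactly when the subgroup is finite.

\begin{prop}\label{Pfill}
\begin{enumerate}
\item {\rm \cite{Os, GM1}} Let $G$ be hyperbolic relative to $\mathcal D$. There is a finite set of nontrivial elements such that, if every $N_D$ misses this set, then the groups $D/N_D$ embed in $\bar G$ and $\bar G$ is hyperbolic relative to them.
\item {\rm \cite{Wi, AGM}} Let $G$ be hyperbolic and virtually special, and let $\mathcal D$ be an almost malnormal family of quasiconvex subgroups. There are finite index subgroups $D'\subset D$ such that $\bar G$ is hyperbolic and virtually special whenever each $N_D$ has finite index in $D'$.
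\item {\rm \cite[Appendix]{Ag}} Let $H$ be an infinite quasiconvex subgroup of a residually finite hyperbolic group $G$. There are an almost malnormal family $\mathcal D$ of quasiconvex subgroups and finite index subgroups $D''\subset D$, each conjugate into $H$, with the following property. Whenever each $N_D$ has finite index in $D''$, the group $\bar G$ is hyperbolic, and the image of $H$ is quasiconvex and has smaller height than $H$.
\end{enumerate}
\end{prop}

As usual, a statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_D$ miss some fixed finite set of nontrivial elements.

\begin{prop}\label{Puniform}
There is a finite set $\mathcal F\subset P\setminus\{0\}$ such that, for every finite index subgroup $\Lambda\subset P$ disjoint from $\mathcal F$, the group $\pi_1(M)/\langle\!\langle\Lambda\rangle\!\rangle$ has a finite index subgroup that maps onto $F_2$.
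\end{prop}

\begin{proof}
Cooper and Futer \cite[Theorem 1.1]{CF} proved that closed quasi-Fuchsian surfaces are ubiquitous in $M$. Einstein and Groves \cite{EG} deduced that the CAT(0) cube complex $\mathcal C$ dual to a suitable finite set of them has these properties: $\pi_1(M)$ acts cocompactly, $P$ fixes a point, and each cell stabilizer is trivial or has finite index in a conjugate of $P$.

The hyperplane stabilizers are virtually closed quasi-Fuchsian groups, so they contain no parabolic element. Hence all cells of positive dimension have trivial stabilizer. It follows that $P$ fixes a vertex, and that no nontrivial element of $P$ fixes any other point. So every nontrivial cell stabilizer is a full conjugate of $P$.

We now apply \cite[Corollary 6.6]{GM2}. It concerns a cocompact action of a relatively hyperbolic group on a CAT(0) cube complex, in which parabolic elements fix points and cell stabilizers are full and relatively quasiconvex. It says that the quotient of the complex by the kernel of a sufficiently long filling is CAT(0), under one proviso: if a cell stabilizer has infinite intersection with a conjugate of a peripheral subgroup $D$, then the corresponding conjugate of $N_D$ must fix that cell pointwise. The proviso is automatic here. So for sufficiently long $\Lambda$, the group $\pi_1(M)/\langle\!\langle\Lambda\rangle\!\rangle$ acts properly and cocompactly on a CAT(0) cube complex.

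This group is hyperbolic by Proposition~\ref{Pfill}(1). To see that it is non-elementary, add two non-conjugate maximal loxodromic cyclic subgroups to the peripheral family, leave them unfilled, and apply Proposition~\ref{Pfill}(1) again. The result now follows from Proposition~\ref{Pspecial}(3).
\end{proof}

\section{Construct a cover of reference}\label{Sref}

Fix $\mu$ and $k$ as in Theorem~\ref{Tcover}. In this section we construct one finite cover of $M$ together with a system of surfaces in it. All later covers will be assembled from copies of this one, cut along the surfaces.

Extend $\mu$ to a basis $\mu,\lambda$ of $P$ and set $E=P/\Z k\mu$. Let $\ell:E\to\Z$ be the homomorphism with $\ell(\lambda)=1$ and $\ell(\mu)=0$. Foliate $\partial M$ by circles of slope $\mu$. Until Theorem~\ref{Tcover} is proved, we only consider covers of $M$, not necessarily connected, in which each lifted leaf is a circle of degree exactly $k$. The lattice of a boundary torus is then determined by the generator $\tau$ of its image in $E$ with $\ell(\tau)>0$. We call $\tau$ the \emph{period} of the torus.

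A \emph{port} in a cover is a compact, connected, co-oriented, properly embedded surface whose boundary circles are leaves. An \emph{isomorphism} of ports is a homeomorphism that preserves co-orientations and commutes with the projections to $M$. Suppose an isomorphism $\varphi$ identifies the two boundary circles of an annulus in the boundary of a cover. A path in the annulus from a point $x$ to $\varphi(x)$ projects to a loop in $\partial M$. The class of this loop in $E$, with the sign that makes $\ell$ positive, is the \emph{displacement} of the annulus. It does not depend on $x$ or on the path.

\begin{prop}\label{Pref}
There is a finite cover $X\to M$ containing disjoint ports $\Pi_1,\dots,\Pi_m$ with the following properties.
\begin{enumerate}
\item Each port has at least two boundary circles, and has at most one on each boundary torus.
\item Each boundary torus meets a port, and no two boundary tori meet the same set of ports.
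\item For each boundary torus $c$, the group $E$ is generated by the period of $c$ and the displacements of annuli in $c$ whose ends are identified by isomorphisms between two of the ports.
\end{enumerate}
\end{prop}

Write $M(k\mu)=\HH/G$. The singular circle lifts to a family of disjoint geodesics, which we call \emph{axes}. The group $G$ permutes them transitively, and the stabilizer of one axis $L$ is $E$. So $E$ is almost malnormal, and the axes have a $G$-invariant orientation. In a finite manifold cover of $\HH/G$, the axes project to closed curves, which we call \emph{cores}.

\begin{lem}\label{Lsurface}
There are a closed quasi-Fuchsian surface subgroup $H\subset G$ and a connected, co-oriented, $H$-invariant surface $S$ embedded in $\HH$, with $S/H$ closed, such that
\begin{enumerate}
\item $H$ meets every conjugate of $E$ trivially;
\item $S$ meets each axis transversely in at most one point, and $S$ meets $L$.
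\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{Pspecial}(2) and conjugation, there is a regular manifold cover in which every core is nonzero in rational homology. This property passes to all further finite covers. By Proposition~\ref{Pspecial}(3), we may pass to one whose group maps onto $F_3$.

Suppose this cover has $q$ cores. Choose a finite quotient $Q$ of $F_3$ in which the image of each core has order at least $q$, unless that image is already trivial in $F_3$. Let $O$ be the corresponding cover. Then $\pi_1(O)$ maps onto a free group of rank $2|Q|+1$, and at most $|Q|$ cores of $O$ have nontrivial image. So there is a nonzero class $\xi\in H^1(O;\Z)$ that vanishes on all cores. A generic class $\zeta\in H^1(O;\Z)$ vanishes on none.

By \cite{Th}, the fibered classes of $O$ are the rational points of finitely many disjoint open rational polyhedral cones. None of these cones contains a line, since the Thurston norm of $O$ is a norm. Hence $\zeta+t\xi$ is non-fibered for some rational $t$, and it still vanishes on no core. Represent a multiple of this class by an embedded incompressible surface $R$.

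Each component of $R$ is quasi-Fuchsian, or else a fiber or a semi-fiber, by the theorem of Thurston and Bonahon \cite{Bo}. In the latter cases all components would be parallel, and the class would be fibered or zero. So every component is quasi-Fuchsian. Choose a component $R_0$ that has nonzero algebraic intersection with some core, and let $H=\pi_1(R_0)$. The class dual to $R$ vanishes on $H$ and on no core, which gives (1).

By (1), the axes project to a locally finite family of properly embedded lines in $\HH/H$. The surface $R_0$ lifts to a separating surface in $\HH/H$ and crosses some line an odd number of times. Whenever a line meets the surface twice, add a tube along an arc of the line between consecutive intersection points. We end with a connected separating surface that carries $H$, meets each line at most once, and meets some line. Let $S$ be its preimage in $\HH$, and conjugate so that $S$ meets $L$.
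\end{proof}

We call the translates $gS$, indexed by the cosets $gH$, \emph{sheets}. Let $g_1L,\dots,g_aL$, with $g_1=1$, represent the $H$-orbits of the axes that meet $S$.

\begin{lem}\label{Leta}
There are a torsion-free normal subgroup $G_0$ of finite index in $G$ and a homomorphism $\eta:G_0\to\Z$ such that
\begin{enumerate}
\item $H\not\subset G_0$, and $gS\cap S=\emptyset$ for every $g\in G_0\setminus H$;
\item the sets $G_0Hg_iE$ are pairwise disjoint;
\item for every $g\in G$, the map $\eta$ is zero on $G_0\cap gHg^{-1}$ and injective on $G_0\cap gEg^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Theta=\{g: gS\cap S\ne\emptyset\}$ is a finite union of double cosets $HgH$. Some sheet meets both $S$ and $gS$ exactly when $g\in\Theta\Theta$.

We claim that $\lambda^t\notin\Theta\Theta$ for large $t$. The sheets are uniformly quasiconvex. So a sheet with a long nearest point projection to $L$ passes uniformly close to many points $\lambda^jx$, where $x\in L$ is fixed. Only finitely many sheets pass that close to $x$. Hence, if the projection is long enough, the sheet is preserved by a nontrivial power of $\lambda$, contrary to Lemma~\ref{Lsurface}(1). Thus the projections of the sheets to $L$ have uniformly bounded diameter, and the claim follows. Fix such a $t$.

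By Proposition~\ref{Pspecial}(1), the sets $\Theta\setminus H$, $\Theta\Theta$ and $Hg_iE$ are closed in the profinite topology. So there is a torsion-free normal subgroup $G_1$ of finite index that satisfies (1) and (2), and for which $\lambda^tG_1$ misses $\Theta\Theta$.

Each sheet projects to an embedded surface in $\HH/G_1$. Let $S'$ and $S''$ be the images of $S$ and $\lambda^tS$. No image of a sheet meets both $S'$ and $S''$; in particular they are disjoint. Let $c$ be the image of $L$. By (2), every point of $c\cap S'$ comes from an $H$-translate of the point $L\cap S$. So $c$ crosses $S'$ at least once, and always with the same sign. The same holds for $S''$.

Let $N$ exceed these crossing numbers. Recording signed crossings with $S'$ and $S''$ defines a homomorphism
$$\theta:G_1\to\Z/N*\Z/N .$$
The element $\theta(c)$ has infinite order, since both coordinates of its abelianization are nonzero. Each group $G_1\cap gHg^{-1}$ maps into a conjugate of one factor, so it has finite image.

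Some free subgroup of finite index in $\Z/N*\Z/N$ has a homomorphism to $\Z$ that is nonzero on a power of $\theta(c)$. Pull it back, and restrict it to a finite index subgroup $G_0\subset G_1$ that is normal in $G$. The resulting homomorphism is zero on every $G_0\cap gHg^{-1}$ and nonzero on the infinite cyclic group $G_0\cap E$. A generic integer combination of its conjugates satisfies (3).
\end{proof}

The next lemma is Wise's special quotient theorem \cite{Wi} with an added condition on $E$. The induction on height is that of \cite[Appendix]{Ag}.

\begin{lem}\label{Lquot}
There is a normal subgroup $K$ of $G$, contained in $\ker\eta$, such that $\bar G=G/K$ is hyperbolic and virtually special, the image of $H$ is finite, and $E$ embeds as an almost malnormal subgroup.
\end{lem}

\begin{proof}
Put $H_0=H\cap G_0$. Consider the quotients $\bar G=G/K$ for which
\begin{itemize}
\item $K$ is the normal closure of a subset of $H_0$;
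\item $\bar G$ is hyperbolic and virtually special;
\item the image $\bar H_0$ of $H_0$ is quasiconvex, and the image of $E$ is almost malnormal.
\end{itemize}
The group $G$ itself is one of them. For each of them, Lemma~\ref{Leta}(3) shows that $K\subset\ker\eta$, that $E$ embeds, and that $E$ meets every conjugate of $\bar H_0$ trivially. Choose one in which $\bar H_0$ has least height.

Suppose $\bar H_0$ is infinite, and let $\mathcal D$ be the family given by Proposition~\ref{Pfill}(3). Each $D\in\mathcal D$ has a finite index subgroup conjugate into $\bar H_0$, so $\mathcal D\cup\{E\}$ is almost malnormal. By residual finiteness, choose $N_D\lhd D$ of finite index in $D'\cap D''$, missing the finite set that Proposition~\ref{Pfill}(1) assigns to $\mathcal D\cup\{E\}$. Put $N_E=1$. By the three parts of Proposition~\ref{Pfill}, the filling is another quotient in our list, and the height has dropped. This is a contradiction, so $\bar H_0$ is finite.
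\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pref}]
Let $\tilde X\to M$ be the regular cover with deck group $\bar G$. It is the complement in $\HH/K$ of tubular neighborhoods of the images of the axes. Its boundary components are cylinders, whose stabilizers are the conjugates of $E$. We may assume $S$ meets the neighborhoods in meridian disks bounded by leaves. Let $\Sigma\subset\tilde X$ be the part of the image of $S$ that lies in $\tilde X$.

The surface $\Sigma$ is compact by Lemma~\ref{Lquot}, and embedded by Lemma~\ref{Leta}(1). It is a cover of degree $[H:H\cap K]\ge2$ of the corresponding part of $S/H$, and the boundary circles lift homeomorphically. So it has at least two boundary circles.

Suppose two circles of $\Sigma$ lie on one cylinder. By Lemma~\ref{Leta}(2), some element of the image of $H$ carries one to the other. This element has finite order and preserves the cylinder, so it is conjugate to a power of $\mu$ and preserves every leaf of the cylinder. Hence the two circles coincide.

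Let $A_1,\dots,A_b$ be the cylinders meeting $\Sigma$. For $i\ne j$, some translate $\Sigma_{ij}$ of $\Sigma$ meets $A_i$ but not $A_j$. Otherwise the orbit of $A_j$ under the stabilizer of $A_i$ would lie in $\{A_1,\dots,A_b\}$, contradicting almost malnormality.

By Proposition~\ref{Pspecial}(1), there is a finite index normal subgroup $\bar G_1\subset G_0/K$ of $\bar G$ such that $\Sigma$ embeds in $X_0=\tilde X/\bar G_1$, and the finitely many cylinders meeting $\Sigma$ or some $\Sigma_{ij}$ map to distinct tori. The deck translates of the image of $\Sigma$ are finitely many ports in $X_0$. They may cross each other, but since $X_0$ is regular they satisfy (1) and (2).

It remains to separate them. The map $\eta$ defines a class in $H^1(X_0;\Z)$ that vanishes on the ports and the leaves, and is nonzero on the period of every boundary torus. For a large prime $r$, let $X\to X_0$ be the $r$-fold cyclic cover defined by this class. Each boundary torus has connected preimage, and each port lifts homeomorphically. In the infinite cyclic cover we can choose two lifts of every port and translate them until all are disjoint. For large $r$ they remain disjoint in $X$. These are $\Pi_1,\dots,\Pi_m$, and they satisfy (1) and (2).

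For (3), let $c$ lie over the torus $c_0$ of period $\tau_0$, so that $c$ has period $r\tau_0$. Let $\Pi$ be a port of $X_0$ meeting $c_0$. Its two chosen lifts bound an annulus in $c$ of displacement $j\tau_0$ with $0<j<r$. So the subgroup in (3) contains $\tau_0$. For any $e\in E$, a deck transformation of $X_0$ translates $c_0$ by $e$ and carries $\Pi$ isomorphically to another port. The first lift of $\Pi$ and the second lift of its image give a displacement congruent to $e$ modulo $\tau_0$. This proves (3).
\end{proof}

\section{Construct a cover with guards}\label{Sguard}

Regluing along a port changes every boundary torus that the port meets. In this section we build a device, called a guard, that lets us change one torus at a time. We then find a cover in which every boundary torus has guards.

Let $W$ be $X$ cut along the ports. Each $\Pi_j$ leaves a positive and a negative \emph{side} on $W$, and $\partial X$ is cut into annuli. By Proposition~\ref{Pref}(1), the two ends of each annulus lie on different sides.

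An \emph{assembly} consists of finitely many copies of $W$, with some positive sides glued to negative sides by isomorphisms. A glued pair is a \emph{seam}, and the remaining sides are \emph{free}. A seam is \emph{standard of type $j$} if it glues the two sides of $\Pi_j$, in the same or different copies, by the identity. The \emph{graph} of an assembly has the copies as vertices and the seams as edges. The annuli join up to form \emph{strands}, and each strand follows a path in the graph without backtracking.

An assembly with no free side is \emph{closed}. It is a finite cover of $M$, and its strands are its boundary tori. Any assembly can be closed by gluing up its free sides, because each isomorphism class contains as many free positive sides as free negative ones.

We use two operations. To \emph{switch} two isomorphic seams, we open both and glue the positive side of each to the negative side of the other. Given permutations of $\{1,\dots,d\}$ as \emph{labels} on the seams, we form a $d$-fold cover as follows: take $d$ copies of the assembly, and at a seam labelled $\sigma$ glue the positive side in copy $i$ to the negative side in copy $\sigma(i)$. Unlabelled seams carry the identity.

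\begin{lem}\label{Ldiverge}
Two strands that run through the same $m$ consecutive standard seams coincide along these seams.
\end{lem}

\begin{proof}
While it crosses standard seams, a strand follows a boundary torus of $X$. That torus meets each port at most once, so the types of $m$ consecutive seams list all the ports it meets. By Proposition~\ref{Pref}(2), they determine the torus, and hence the circle in each seam.
\end{proof}

Fix $j$, and let $c_1,\dots,c_b$ be the tori of $X$ that meet $\Pi_j$. We build five kinds of assembly, each out of the previous ones.

\vspace{10pt}
\noindent
\emph{Hubs}. Begin with two copies of $W$ joined by a standard seam of type $j$, the \emph{center}. Attach new copies by standard seams to all free sides, and do this $m$ times in all. The result is a \emph{hub}, and its graph is a tree. For each $i$, the strand through the circle $\Pi_j\cap c_i$ of the center has a positive and a negative half. By Lemma~\ref{Ldiverge}, these $2b$ half-strands end on $2b$ different free sides.

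\vspace{10pt}
\noindent
\emph{Cables}. Take two hubs. We can join the $i$-th positive half-strand of the first to the $i$-th negative half-strand of the second, by a chain of new copies of $W$ that follows $c_i$. We call this chain a \emph{cable}. If all its seams are standard, the annulus between the two centers has displacement $\kappa\tau_i$, where $\tau_i$ is the period of $c_i$ and $\kappa$ is any large integer we choose.

We may also use the isomorphisms of Proposition~\ref{Pref}(3) as seams of the cable. At such a seam the strand jumps from one port on $c_i$ to another, and the displacement of the skipped annulus is subtracted. These displacements generate the finite group $E/\langle\tau_i\rangle$. So for any given $e\in E$, we can obtain the displacement $\kappa\tau_i+e$ for all large $\kappa$.

Fix $\kappa$ large enough for $e=0,\lambda,\mu$, and so that every cable below contains $2m$ consecutive standard seams.

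\vspace{10pt}
\noindent
\emph{Clasps}. Fix an index $i_0$. A \emph{clasp} is a pair of hubs $A,A'$ joined, for each $i\ne i_0$, by a cable with standard seams and displacement $\kappa\tau_i$. The $b-1$ annuli that run from the center of $A$ to the center of $A'$ are its \emph{side tubes}.

\vspace{10pt}
\noindent
\emph{Guards}. Take five clasps with the same $i_0$. Join their $i_0$-th half-strands by cables into one \emph{main strand}, which passes the ten centers in the order
$$A,\ B,\ A',\ B',\ Z_0,\ Z_0',\ Z_1,\ Z_1',\ Z_2,\ Z_2' .$$
The part of the main strand between the two centers of a clasp is the \emph{main tube} of that clasp. We choose the main tubes of $Z_0$, $Z_1$, $Z_2$ to have displacements
$$\kappa\tau_{i_0},\qquad \kappa\tau_{i_0}+\lambda,\qquad \kappa\tau_{i_0}+\mu .$$
This assembly is a \emph{guard} for $i_0$. Every strand through a center of a clasp contains one of the tubes of that clasp. The only tubes that cross the center of another clasp are the main tubes of $A$ and $B$.

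\vspace{10pt}
\noindent
\emph{Reservoirs}. Take one more hub. For each $i$, use cables to continue each of its two $i$-th half-strands through the main strands of two new guards for $i$. The result is a \emph{reservoir of type $j$}, and the center of this last hub is the center of the reservoir.

\vspace{10pt}

\begin{lem}\label{Lopen}
No strand of a reservoir is closed or has both ends on the same free side.
\end{lem}

\begin{proof}
Such a strand would follow a nontrivial closed path without backtracking, and some subpath would be an embedded cycle. Since hubs are trees, this cycle contains a whole cable. So the strand runs through $m$ consecutive standard seams of that cable. By Lemma~\ref{Ldiverge}, it is the strand for which the cable was built. It is therefore either the extension of a side tube or a strand through the center of the reservoir. In both cases it has two ends, and they lie in different hubs.
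\end{proof}

\begin{prop}\label{Pguard}
There is a closed assembly $Y$ in which every boundary torus contains the main strands of two guards.
\end{prop}

\begin{proof}
Take one reservoir of each type, and close up their union to get $Y_0$. Call the new seams \emph{outer}. Each boundary torus of $Y_0$ reads a cyclic word in the free group generated by the outer seams. By Lemma~\ref{Lopen}, this word is nonempty and cyclically reduced.

Let $J$ be the number of boundary tori. Choose a finite quotient $Q$ of the free group in which each of these words has order at least $J$. Label the outer seams by their images in $Q$, acting on $Q$ by multiplication. The resulting cover $Y_1$ contains $|Q|$ reservoirs of each type, and it has at most $J\cdot|Q|/J=|Q|$ boundary tori.

Choose at most $|Q|$ outer seams of $Y_1$ that together meet every boundary torus. Switch each of them with the center of a different reservoir of the appropriate type, and call the result $Y$. The guards are not affected.

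Every boundary torus of $Y$ crosses a switched seam, since otherwise it would be a boundary torus of $Y_1$ that misses the chosen seams. Each switched seam contains one side of the center of a reservoir. Every strand leaving that side runs through two guards.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

We prove the three theorems in reverse order.

\begin{proof}[Proof of Theorem~\ref{Tcover}]
Fix $Y$ as in Proposition~\ref{Pguard}. For each boundary torus $c$ of $Y$, let $\tau_c$ be its period and put $\ell_c=\ell(\tau_c)$. Choose two guards whose main strands lie on $c$. We call one of them \emph{active} and the other \emph{spare}. None of these data depends on $\Lambda$.

Let $g\in E$ be the period corresponding to $\Lambda$ and let $n=\ell(g)$, so that $[P:\Lambda]=kn$. We assume $n$ is large.

\vspace{10pt}
\noindent
\emph{Step 1: periods close to $g$}. Put $d=2kn$ and $q_c=2k\ell_c$. Since $d/q_c=n/\ell_c$, there is a permutation $\pi_c$ of $d$ letters with exactly $q_c$ cycles, each of length $\lfloor n/\ell_c\rfloor$ or $\lceil n/\ell_c\rceil$. It is even because $d-q_c$ is even. Every even permutation is a commutator \cite{Or}, so $\pi_c=\alpha_c\beta_c\alpha_c^{-1}\beta_c^{-1}$ for some permutations $\alpha_c$ and $\beta_c$.

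In the active guard of $c$, label the centers of $A,B,A',B'$ by $\alpha_c,\beta_c,\alpha_c^{-1},\beta_c^{-1}$. Do this for every $c$, and let $Y'\to Y$ be the resulting $d$-fold cover. The two labels at the ends of a side tube cancel. So the monodromy along $c$ comes only from its own active guard, and is conjugate to $\pi_c^{\pm1}$.

Thus $c$ is covered by $q_c$ tori, with periods $a_i\tau_c$, where the $a_i$ are the cycle lengths of $\pi_c$. Their errors $e_i=a_i\tau_c-g$ satisfy $|\ell(e_i)|<\ell_c$. Moreover
\begin{equation}\label{Esum}
\sum_{i}e_i=d\tau_c-q_cg=2k\,(n\tau_c-\ell_cg)=0,
\end{equation}
because $n\tau_c-\ell_cg$ lies in $\ker\ell$, which has order $k$.

\vspace{10pt}
\noindent
\emph{Step 2: periods equal to $g$}. The clasps $Z_0,Z_1,Z_2$ of the active guard of $c$ carry no labels. So they lift to $Y'$, and the $i$-th torus over $c$ contains the main tubes of $a_i$ copies of each.

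Take a copy of $Z_0$ with main tube on one torus over $c$, and a copy of $Z_1$ with main tube on another. Switch their first centers, and switch their second centers. This exchanges each tube of one clasp with the corresponding tube of the other, and changes nothing else on the boundary. Corresponding side tubes have equal displacements. So the period of the first torus increases by $\lambda$, the period of the second decreases by $\lambda$, and all other periods stay the same. Using $Z_2$ in place of $Z_1$, we transfer $\mu$ in the same way. The exchanged tubes cross no other center, so transfers that use different clasps do not interfere.

Each $e_i$ is a sum of at most $\ell_c+k$ terms $\pm\lambda$ and $\mu$. Hence at most $q_c(\ell_c+k)$ transfers move all the errors onto one torus over $c$, where they cancel by \eqref{Esum}. This number does not depend on $n$, while $a_i\ge n/\ell_c-1$. So for large $n$ there are enough clasps.

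Doing this for every $c$, we obtain a cover $Y''\to M$ in which every boundary torus has period $g$, and so has lattice $\Lambda$. Its degree is $d\deg Y=2\deg Y\cdot[P:\Lambda]$.

\vspace{10pt}
\noindent
\emph{Step 3: a free quotient}. Let $V$ be a component of $Y''$. The spare guards were neither labelled nor switched. Since $a_i\ge2$, a boundary torus of $V$ contains the main strands of two copies of a spare guard.

In the $t$-th copy, $t=1,2$, assign the letter $x_t$ to the center of $A$ and $x_t^{-1}$ to the center of $A'$. Reading off crossings with these four disjoint co-oriented surfaces defines a homomorphism $f$ from $\pi_1(V)$ to the free group on $x_1,x_2$. It is trivial on every boundary torus, because the leaves cross nothing and the letters at the two ends of each tube of $A$ cancel.

The clasp $B$ has a side tube, by Proposition~\ref{Pref}(1). Form a loop that runs along the main tube of $B$ and returns along this side tube, closing it up inside the centers of $B$ and $B'$. This loop crosses the center of $A'$ once and misses the other three surfaces. So the image of $f$ contains conjugates of both $x_1$ and $x_2$. It is therefore a non-cyclic free group, and it maps onto $F_2$. Hence $V$ is large.
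\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpadic}]
Let $\mathcal F$ be as in Proposition~\ref{Puniform}; we may assume it is nonempty. Let $\mathcal M$ be the set of slopes that have a multiple in $\mathcal F$. Let $p$ be a prime so large that no element of $\mathcal F$ lies in $pP$, and $M(p\mu)$ is hyperbolic for every $\mu\in\mathcal M$. The second condition holds for large $p$ by Thurston's hyperbolic Dehn surgery theorem. Choose constants $C$ and $n_0$ that work in Theorem~\ref{Tcover} for $k=p$ and all $\mu\in\mathcal M$.

Given $s\notin\mathcal M$, put $q=\max_{\mu\in\mathcal M}[\Delta(s,\mu)]_p$ and
$$\Lambda=\{v\in P:\ pq\text{ divides }\Delta(s,v)\}.$$
This subgroup contains $s$, and it has index $pq$ because $s$ is primitive. There are two cases.

\vspace{10pt}
\noindent
\emph{Case 1}. $pq\ge n_0$. Let $\mu\in\mathcal M$ attain the maximum in the definition of $q$. Then $\Lambda\cap\Z\mu=\Z p\mu$. By Theorem~\ref{Tcover}, $M$ has a large cover of degree at most $Cpq$ whose lattices all contain $s$. So $d(s)\le Cpq$.

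\vspace{10pt}
\noindent
\emph{Case 2}. $pq<n_0$. Each element of $\mathcal F$ has the form $j\mu$ with $\mu\in\mathcal M$ and $p\nmid j$. So $[\Delta(s,j\mu)]_p\le q$, and $\Lambda$ misses $\mathcal F$. The group $\pi_1(M(s))$ maps onto $\pi_1(M)/\langle\!\langle\Lambda\rangle\!\rangle$, to which Proposition~\ref{Puniform} applies. Only finitely many subgroups of $P$ have index less than $n_0$. So in this case $d(s)$ is bounded by a constant that depends only on $M$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
For the finitely many hyperbolic fillings with $s\in\mathcal M$, the number $d(s)$ is finite by Proposition~\ref{Pspecial}. So suppose $s\notin\mathcal M$.

Choose an integer $t\ge|\mathcal M|/\epsilon$ and distinct primes $p_1,\dots,p_t$ to which Theorem~\ref{Tpadic} applies. Put $q_i=\max_{\mu\in\mathcal M}[\Delta(s,\mu)]_{p_i}$. The $q_i$ are pairwise coprime, and each divides the positive integer $\prod_{\mu\in\mathcal M}\Delta(s,\mu)$. Hence
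$$q_1\cdots q_t\le\prod_{\mu\in\mathcal M}\Delta(s,\mu)\le(c|s|)^{|\mathcal M|}$$
for a constant $c$ depending only on $M$, chosen so that $c|s|\ge1$ for every slope. So some $q_i$ is at most $(c|s|)^{\epsilon}$, and
$$d(s)\le c^{\epsilon}\max_iC_{p_i}\cdot|s|^{\epsilon}.\qedhere$$
\end{proof}

\begin{rem}
The proof gives no estimate of how $C_p$ depends on $p$, so it gives no explicit rate in place of $|s|^{\epsilon}$. In view of the examples in the introduction, it is natural to ask whether $d(s)=O(\log|s|)$. We also leave open the case in which several cusps are filled with varying slopes.
\end{rem}

\end{document}
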